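\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremDH}{Theorem DH}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dir}{\operatorname{Dir}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title[A short construction of geodesics toward corners]{A Short Construction of Geodesics Toward Corners in First Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexander and Berger proved that stationary first passage percolation on $\ZZ^2$, under the standard assumptions, can have an octagonal limit shape while every semi-infinite geodesic is directed along an axis, with at least two geodesics in each axis direction. We give a short proof by means of a simpler example. Its highways are not thinned and their crossings are not corrected: a path pays a toll whenever it passes from one highway to another. Geodesics are then confined near the axes by elementary moment bounds and one linear inequality.
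\end{abstract}

\maketitle

\section{Introduction}

In stationary first passage percolation (FPP), the nearest-neighbor bonds $e$ of $\ZZ^2$ carry random passage times $\tau_e\ge0$ whose joint law $\bP$ is translation invariant. A path $\gamma$ takes time $T(\gamma)=\sum_{e\in\gamma}\tau_e$, and $T(x,y)$ is the infimum of these times over paths joining $x$ to $y$. Minimizing paths are called \emph{geodesics}. An infinite self-avoiding path $\Gamma=(x_0,x_1,\dots)$ whose finite segments are all geodesics is a \emph{semi-infinite geodesic}, and $\dir(\Gamma)$ denotes the set of limit points of $x_n/|x_n|$. We write $\Gamma[p,q]$ for the segment of $\Gamma$ between two of its sites.

The general theory of such geodesics rests on two groups of hypotheses, which come from \cite{Ho08,DH14} and which we number as in \cite{AB18}.

\medskip
\noindent{\bf Assumption A1.}
\begin{itemize}
\item[(i)] Lattice translations act ergodically under $\bP$.
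\item[(ii)] Each $\tau_e$ has a finite moment of some order greater than $2$.
\end{itemize}
\medskip

\noindent By the subadditive ergodic theorem and Boivin's shape theorem \cite{Bo90}, A1 yields a deterministic seminorm $\mu$ on $\RR^2$ such that, almost surely, $T(0,x)=\mu(x)+o(|x|)$ as $|x|\to\infty$. The \emph{limit shape} is $\mB=\{\mu\le1\}$.

\medskip
\noindent{\bf Assumption A2.}
\begin{itemize}
\item[(iii)] Every symmetry of $\ZZ^2$ preserves $\bP$.
\item[(iv)] Two finite paths with the same endpoints and different sets of bonds a.s.\ take different times.
\item[(v)] (Upward finite energy.) If $\bP(\tau_e>t)>0$, then $\bP(\tau_e>t\mid \tau_f,\,f\ne e)>0$ a.s.
\item[(vi)] $\mB$ is bounded.
\end{itemize}
\medskip

Stationarity puts few constraints on the shape: by H\"aggstr\"om and Meester \cite{HM95}, any convex body with the lattice symmetries can occur, polygons included. Hoffman \cite{Ho08} showed that there are at least as many semi-infinite geodesics as $\mB$ has sides. Damron and Hanson \cite{DH14} located such geodesics using the \emph{Busemann function}
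\[
B_\Gamma(x,y)=\lim_{n\to\infty}\big(T(x,x_n)-T(y,x_n)\big).
\]
We will need their result for a \emph{facet} of $\mB$, that is, a maximal nondegenerate segment of $\partial\mB$. It is contained in \cite[Theorems 1.11 and 4.3, Corollary 4.7, Proposition 5.1]{DH14}; see also \cite[Theorem 3]{Ah20} for this formulation.

\begin{theoremDH}
Assume A1--A2, and let $\rho$ be the linear functional equal to $1$ on a given facet of $\mB$. Almost surely there is a semi-infinite geodesic $\Gamma$ from $0$ such that $B_\Gamma(0,x)=\rho(x)+o(|x|)$ as $|x|\to\infty$.
\end{theoremDH}

Such a geodesic is directed in the sector spanned by the facet. Ahlberg and Hoffman \cite{AH16} proved, under somewhat stronger hypotheses, that every semi-infinite geodesic has an asymptotically linear Busemann function. These results do not say which directions of the sector are used. In an example of Brito and Hoffman \cite{BH19} there are just four geodesics from the origin, each sweeping out a quadrant. Alexander and Berger \cite[Theorem 1]{AB18} found the opposite behavior: some corners of a polygonal shape can attract all geodesics, leaving the other corners with none. They established this by constructing their \emph{fast diagonals} process. We prove the same conclusions, under the same assumptions, with a different and simpler example.

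\begin{theorem}\label{main}
There is a stationary FPP process on $\ZZ^2$, namely the toll road process of Section~\ref{sec:def}, for which A1--A2 and the following statements hold.
\begin{itemize}
\item[(i)] $\mB$ is the octagon with corners $(\pm1,0)$, $(0,\pm1)$ and $(\pm\frac23,\pm\frac23)$.
\item[(ii)] With probability one, for every semi-infinite geodesic $\Gamma$ the set $\dir(\Gamma)$ consists of exactly one of the four axis directions.
\item[(iii)] With probability one, from each site and in each axis direction there are at least two semi-infinite geodesics, with different Busemann functions.
\end{itemize}
\end{theorem}

Several ingredients come from \cite{AB18}: straight and zigzag highways of many classes, zigzag highways whose speed increases with the class, the comparison with a route that follows an axis and then a zigzag highway, and the deduction of (iii) from Theorem DH. The use of a hierarchy of fast lattice paths in a slow background goes back to \cite{HM95}.

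Most of the work in \cite{AB18} arises from crossings. There, highways undergo three rounds of deletion and trimming, and the bonds near a crossing are classified and given corrected times, so that neither highway gains or loses. The geodesics are then controlled, at a positive fraction of all scales, by a case analysis and a constrained minimization. Three changes make these steps unnecessary.

First, we let crossings cost time. Passing between highways always requires a slow bond, which gives a lower bound for all paths at once (Lemma~\ref{lem:lower}). The price is a delay along each highway, and a first moment bound shows that it is harmless. Second, we separate the relevant lengths by powers of the scale, so that the required configuration occurs at \emph{every} large scale (Lemma~\ref{lem:success}). Third, we split a geodesic at an arbitrary site and bound its two pieces by two slightly different linear functionals, which bounds the height of that site directly (Lemma~\ref{lem:geodesics}).

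Section~\ref{sec:simple} illustrates this last step, and Section~\ref{sec:main} contains the full proof. Apart from the existence of $\mu$, the only FPP result we quote is Theorem DH, and it is used only for (iii).

\begin{remark}
Our passage times are bounded and form a factor of an i.i.d.\ field. The proof also makes (ii) quantitative: a semi-infinite geodesic at distance $n$ from its starting site is within $O(n^{10/11})$ of an axis through that site.
\end{remark}

\section{Simple example: a single fast diagonal}\label{sec:simple}

This section is only motivation. Give time $1$ to all horizontal and vertical bonds, and add diagonal bonds from each $x$ to $x+(1,1)$. Fix $0<b<b'\le1$ and an integer $s>0$. Diagonal bonds on the line $\ell$ of slope $1$ through $(s,0)$ take time $1+b$, and the other diagonal bonds take time $1+b'$.

Let $z=(u,v)\in\ell$ with $v\ge0$. The route from $0$ along the horizontal axis and then along $\ell$ reaches $z$ in time $u+bv$. Now take any path from $0$ which first meets $\ell$ at $z$, and any site $q=(q_1,q_2)$ on it. Its passage time is at least
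\[
\big[q_1+b'q_2\big]+\big[(u-q_1)+b(v-q_2)\big]=u+bv+(b'-b)q_2 .
\]
So the path can be a geodesic only if $q_2\le0$. If the first route suffers a delay $D$, we still obtain $q_2\le D/(b'-b)$. Below, at a large scale $M$, we will have $D=O(M^9)$ and $b'-b=1/M$, while the fast diagonals lie at distance more than $M^{11}$. A geodesic will therefore travel a distance of order $M^{11}$ while staying within $O(M^{10})$ of the axes.

\section{The example on the square lattice}\label{sec:main}

We write $\Lambda(r)=[-r,r]^2\cap\ZZ^2$. The letter $C$ denotes absolute constants, which may change from one occurrence to the next.

\subsection{Definition of the \emph{toll road} process}\label{sec:def}

\emph{Roads and highways.} For $c\in\ZZ$, consider the sets of sites $(u,v)$ given by
\[
v=c,\qquad u=c,\qquad u-v\in\{c,c+1\},\qquad u+v\in\{c,c+1\}.
\]
We call them horizontal, vertical, SW/NE and SE/NW \emph{roads}. The first two kinds are \emph{straight} and the last two are \emph{zigzag}. Each road induces a doubly infinite lattice path along which both coordinates are monotone, so it meets any box in a segment. Each site lies on six roads.

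For $k\ge1$, a \emph{highway of class $k$} is a segment of a road with exactly $L_k=2^{30k}$ sites. Highways are declared \emph{present} independently, a highway of class $k$ with probability
\[
2^{-8k}/L_k\quad\text{if it is straight},\qquad 2^{-12k}/L_k\quad\text{if it is zigzag}.
\]
At most $Cr$ roads meet $\Lambda(r)$, each in at most $Cr$ sites. So if $1\le r\le L_k$ and $j\ge k$, at most $CrL_j$ highways of class $j$ meet $\Lambda(r)$. Summing over $j$, the expected number of present highways of class at least $k$ which meet $\Lambda(r)$ is at most
\begin{equation}\label{count}
Cr\,2^{-8k}\quad\text{for straight highways},\qquad Cr\,2^{-12k}\quad\text{for zigzag highways}.
\end{equation}
In particular, a.s.\ every site lies on finitely many present highways.

\smallskip
\emph{Passage times.} A present highway $H$ \emph{owns} a site $x\in H$ if every other present highway containing $x$ has strictly smaller class. It owns a bond if it owns both endpoints. A site or bond has at most one owner. Put
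\[
b_k=\tfrac12+2^{-k},\qquad
t(H)=\begin{cases}1&\text{if $H$ is straight},\\ (1+b_k)/2&\text{if $H$ is zigzag of class $k$}.\end{cases}
\]
Let the $\xi_e$ be i.i.d.\ uniform on $[0,1]$ and independent of the highways, and define
\begin{equation}\label{taudef}
\tau_e=\begin{cases}
t(H)+\big(3-t(H)\big)\,\xi_e^{\,2^{8k}}&\text{if $e$ is owned by a highway $H$ of class $k$},\\
2+\xi_e&\text{if $e$ has no owner}.
\end{cases}
\end{equation}
Bonds without an owner are called \emph{toll bonds}.

\smallskip
\emph{Verification of A1--A2.} We always have $\frac34\le\tau_e\le3$, which gives A1(ii) and A2(vi). Attaching each highway and each bond to its lexicographically first site exhibits $\tau$ as a translation-equivariant function of an i.i.d.\ field on $\ZZ^2$. Hence $\tau$ is stationary and mixing, which gives A1(i). The construction respects all lattice symmetries, which gives A2(iii). Given the highways, the $\tau_e$ are independent and have no atoms, which gives A2(iv). Finally, given the highways and all $\xi_f$ with $f\neq e$, the time $\tau_e$ exceeds any fixed $t<3$ with positive probability, which gives A2(v).

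\smallskip
The tolls prevent a path from gaining time by switching between highways.

\begin{lemma}\label{lem:lower}
Let $0\le b\le1$ and $\rho_b(u,v)=u+bv$. Let $\gamma$ be a path from $x$ to $y$, and suppose that $t(H)\ge(1+b)/2$ for every SW/NE highway $H$ which owns a bond of $\gamma$. Then
\[
T(\gamma)\ge\rho_b(y-x)-1.
\]
\end{lemma}

\begin{proof}
Cut $\gamma$ into toll bonds and \emph{runs}, the maximal segments made of owned bonds. Consecutive owned bonds share a site, so each run has a single owner $H$. We claim that $\rho_b$ increases by at most $n\,t(H)+1$ along a run of $n$ bonds. Write
\[
\rho_b(u,v)=\tfrac{1+b}2\,(u+v)+\tfrac{1-b}2\,(u-v).
\]
Each step changes $u+v$ and $u-v$ by $\pm1$, and so changes $\rho_b$ by at most $1$. This proves the claim when $H$ is straight. On a SW/NE highway $u-v$ takes just two adjacent values, so the increase is at most $\frac{1+b}2n+1\le n\,t(H)+1$. On a SE/NW highway the same is true of $u+v$, so the increase is at most $\frac n2+1\le n\,t(H)+1$.

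Thus the time of a run is at least its $\rho_b$-increment minus $1$. The time of a toll bond is at least $2$, hence at least its $\rho_b$-increment plus $1$. The number of runs exceeds the number of toll bonds by at most one, and summing proves the lemma.
\end{proof}

\subsection{A ``success'' event at every large scale}\label{sec:success}

Fix $k\ge1$, and set
\[
M=2^k,\qquad \Lambda=\Lambda(M^{15}).
\]
Call a highway \emph{fast} if it is present and has class at least $k$. Call it \emph{nearby} if it is straight and meets $\Lambda(M^9)$, or is zigzag and meets $\Lambda(M^{13})$. The \emph{delay} of a highway $H$ is
\[
D(H)=\sum_{e}\big(\tau_e-t(H)\big)^+,
\]
where the sum is over the bonds of $H$ with both endpoints in $\Lambda$. Any segment of $H$ inside $\Lambda$ with $n$ bonds takes time at most $n\,t(H)+D(H)$.

Let $F_k$ be the event that the following four conditions hold.
\begin{itemize}
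\item[(F1)] No fast zigzag highway meets $\Lambda(M^{11})$.
\item[(F2)] No fast highway has an endpoint in $\Lambda$.
\item[(F3)] A fast horizontal highway meets $\{0\}\times[1,M^9]$, a fast vertical highway meets $[1,M^9]\times\{0\}$, and each of $[1,M^{13}]\times\{0\}$ and $\{0\}\times[1,M^{13}]$ meets a fast SW/NE highway.
\item[(F4)] Every fast nearby highway has delay at most $M^9$.
\end{itemize}
This event is invariant under exchanging the two coordinates. By (F2), on $F_k$ a fast highway which meets $\Lambda$ contains all sites of its road that lie in $\Lambda$.

\begin{lemma}\label{lem:success}
Almost surely, $F_k$ occurs for all sufficiently large $k$.
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, it is enough to show that each condition fails with probability at most $C/M$.

For (F1), this is \eqref{count} with $r=M^{11}$.

For (F2), each site is an endpoint of twelve highways of each class. The probability of failure is therefore at most $CM^{30}\sum_{j\ge k}2^{-8j}/L_j\le CM^{-8}$.

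For (F3), there are $M^9L_k$ horizontal highways of class $k$ meeting $\{0\}\times[1,M^9]$, and at least $M^{13}L_k$ SW/NE highways of class $k$ meeting $[1,M^{13}]\times\{0\}$. They are present independently, with probabilities $M^{-8}/L_k$ and $M^{-12}/L_k$ respectively. By this and symmetry, each of the four requirements fails with probability at most $e^{-M}$.

For (F4), fix a highway $H$ of class $j\ge k$ and a bond $e$ of $H$, and condition on $H$ being present. By independence and \eqref{count} with $r=1$, the probability that another fast highway contains an endpoint of $e$ is at most $CM^{-8}$. If none does, then $H$ owns $e$, and $\tau_e-t(H)\le3\xi_e^{2^{8j}}$. The last variable has mean at most $3M^{-8}$. Since $\tau_e\le3$ always, and $H$ has at most $CM^{15}$ bonds in $\Lambda$, we get
\[
\bE\big(D(H)\mid H\text{ is present}\big)\le CM^{15}M^{-8}=CM^7 .
\]
By \eqref{count}, the expected number of fast nearby highways is at most $CM$. The sum of their delays therefore has mean at most $CM^8$, and by Markov's inequality it exceeds $M^9$ with probability at most $C/M$.
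\end{proof}

\subsection{Geodesics when a success occurs}\label{sec:properties}

This subsection is deterministic. We first estimate the route which follows the horizontal axis and then a zigzag highway.

\begin{lemma}\label{lem:upper}
Suppose $F_k$ occurs, and let $z=(u,v)$ be a site with $0\le v\le u\le M^{15}$.
\begin{itemize}
\item[(a)] If $v=0$, or if $u-v\le M^{13}$ and $z$ lies on a fast SW/NE highway, then
\[
T(0,z)\le u+b_kv+8M^9 .
\]
\item[(b)] If $u=M^{15}$ and $u-v\le M^{13}$, then $T(0,z)\le u+b_kv+5M^{13}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $v=0$. Go north from $0$ to the horizontal highway given by (F3), follow it east for $u$ steps, which (F2) permits, and go south to $z$. Each vertical part takes time at most $3M^9$. The highway is nearby, so (F4) gives
\begin{equation}\label{axis}
T\big(0,(u,0)\big)\le u+7M^9\qquad(0\le u\le M^{15}).
\end{equation}
Next let $z$ lie on a fast SW/NE highway $H$, with $u-v\le M^{13}$. By (F2), $H$ contains the segment of its road from $(u-v,0)$ to $z$, which has $2v$ bonds and lies in $\Lambda$. In particular $H$ is nearby. Since $2t(H)\le1+b_k$, we obtain from \eqref{axis} and (F4) that
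\[
T(0,z)\le (u-v)+7M^9+(1+b_k)v+M^9=u+b_kv+8M^9 .
\]

(b) By (F3), some $(s,0)$ with $1\le s\le M^{13}$ lies on a fast SW/NE highway. By (F2), so does $z'=(u,u-s)$, which is at most $M^{13}$ vertical steps from $z$. Applying (a) to $z'$,
\[
T(0,z)\le u+b_k(v+M^{13})+8M^9+3M^{13}\le u+b_kv+5M^{13}.\qedhere
\]
\end{proof}

We can now carry out the comparison of Section~\ref{sec:simple}.

\begin{lemma}\label{lem:geodesics}
Suppose $k\ge3$ and $F_k$ occurs. Let $\Gamma$ be a semi-infinite geodesic from $0$, and let $p=(p_1,p_2)$ be a site of $\Gamma$ with $p_1,p_2>0$ and $\|p\|_1\le M^{11}/4$. Then
\[
\min(p_1,p_2)\le9M^{10}.
\]
\end{lemma}

\begin{proof}
We have $T(0,p)\le3\|p\|_1$, and each bond takes time at least $\frac34$. So $\Gamma[0,p]$ has at most $M^{11}$ bonds and stays in $\Lambda(M^{11})$. By (F1), it meets no fast zigzag highway.

Let $z=(u,v)$ be the first site of $\Gamma$ after $p$ which lies on a coordinate axis, lies on a fast SW/NE highway, or satisfies $\|z\|_\infty=M^{15}$. Then $u,v\ge0$, the path $\Gamma[0,z]$ stays in $\Lambda$, and none of its sites before $z$ lies on a fast SW/NE highway. Exchanging the coordinates if necessary, we assume $v\le u$.

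We first note that
\begin{equation}\label{strip}
u-v\le M^{13}.
\end{equation}
Indeed, by (F3) and (F2) there is an integer $s\in[1,M^{13}]$ such that every site $(q_1,q_2)\in\Lambda$ with $q_1-q_2=s$ lies on a fast SW/NE highway. Along $\Gamma$ the difference of the coordinates starts at $0$ and changes by $\pm1$ at each step, and it does not equal $s$ before $z$. Hence $u-v\le s$.

Every SW/NE highway owning a bond of $\Gamma[0,z]$ has class at most $k-1$. So for any site $q=(q_1,q_2)$ of $\Gamma[0,z]$, we may apply Lemma~\ref{lem:lower} to $\Gamma[0,q]$ with $b=b_{k-1}$, and to $\Gamma[q,z]$ with the smaller value $b=b_k$. Since $\Gamma$ is a geodesic and $b_{k-1}-b_k=1/M$, this gives
\begin{equation}\label{key}
T(0,z)\ge\rho_{b_{k-1}}(q)+\rho_{b_k}(z-q)-2=u+b_kv+\frac{q_2}{M}-2 .
\end{equation}

Suppose that $u=M^{15}$. Taking $q=z$ in \eqref{key} and using Lemma~\ref{lem:upper}(b), we get $v\le5M^{14}+2M\le6M^{14}$. But \eqref{strip} and $M\ge8$ give $v\ge M^{15}-M^{13}\ge7M^{14}$, a contradiction.

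Therefore $v=0$ or $z$ lies on a fast SW/NE highway, and by \eqref{strip}, Lemma~\ref{lem:upper}(a) applies. Taking $q=p$ in \eqref{key} now yields $p_2\le8M^{10}+2M\le9M^{10}$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}

Assumptions A1--A2 were checked in Section~\ref{sec:def}.

\smallskip
Item (ii). By Lemma~\ref{lem:success}, we may assume that $F_k$ occurs for all large $k$. Let $p$ be a site in the open first quadrant which lies on a semi-infinite geodesic from $0$. Take the least $k$ with $\|p\|_1\le2^{11k}/4$. If $\|p\|_1$ is large, then $F_k$ occurs and $M^{11}\le2^{13}\|p\|_1$, so Lemma~\ref{lem:geodesics} gives
\begin{equation}\label{power}
\min(|p_1|,|p_2|)\le C\|p\|_1^{10/11}.
\end{equation}
By the symmetry of $\bP$, the same holds a.s.\ in the other three quadrants, and \eqref{power} is trivial on the axes.

Thus, almost surely, for every semi-infinite geodesic $(x_n)$ from $0$, the unit vectors $x_n/|x_n|$ approach the set of four axis directions. The distance between consecutive ones tends to $0$, so they converge to one of these directions. By stationarity, the same is true a.s.\ for each of the countably many starting sites.

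\smallskip
Item (i). Lemma~\ref{lem:lower} with $b=\frac12$ applies to every path, so $\mu(u,v)\ge u+v/2$. Apply Lemma~\ref{lem:upper} to $z=(M^{15},0)$ and to $z=(M^{15},M^{15})$, and let $k\to\infty$ using Lemma~\ref{lem:success}. This gives $\mu(1,0)\le1$ and $\mu(1,1)\le\frac32$. For $0\le v\le u$ it follows that
\[
u+\tfrac v2\le\mu(u,v)\le(u-v)\,\mu(1,0)+v\,\mu(1,1)\le u+\tfrac v2 .
\]
By symmetry, $\mu(u,v)=\max(|u|,|v|)+\frac12\min(|u|,|v|)$ on $\RR^2$. The unit ball of this norm is the stated octagon.

\smallskip
Item (iii). By (i), the functionals $\rho^\pm(u,v)=u\pm v/2$ equal $1$ on the two facets meeting at $(1,0)$. Theorem DH a.s.\ provides semi-infinite geodesics $\Gamma^\pm$ from $0$ with
\[
B_{\Gamma^\pm}(0,x)=\rho^\pm(x)+o(|x|).
\]
Their Busemann functions differ, so $\Gamma^+\ne\Gamma^-$. By (ii), $\dir(\Gamma^\pm)=\{w^\pm\}$ for some axis directions $w^\pm$. At the sites $x_n$ of $\Gamma^\pm$ we have $B_{\Gamma^\pm}(0,x_n)=T(0,x_n)\ge\frac34|x_n|$, and therefore $\rho^\pm(w^\pm)\ge\frac34$. The only axis direction satisfying this is $(1,0)$, so both geodesics are directed east. Lattice symmetry and stationarity give the other directions and starting sites. \qed

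\end{document}
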